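\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\Kappa}{\mathcal{K}}
\newcommand{\RT}{R_{\mathrm{TIN}}}

\begin{document}
\title{The Noisy Interference Regime of Gaussian Many-to-One Interference Channels Beyond Degradedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when Gaussian codebooks and treating interference as noise achieve the sum-capacity of the $K$-user Gaussian many-to-one interference channel. With normalized cross gains $a_i$, the known sufficient condition is $\sum_i a_i^2\le1$, which says that the interference is a degraded version of the other received signals. We show that the scheme is optimal at all powers if and only if $\sum_i a_i^4\le1$, and we extend the sufficiency to MIMO channels. We also show that it is optimal for every $K$ and all gains $a_i\le1$ once each interferer has a signal-to-noise ratio of at least $P^\star\approx1.535$. This constant cannot be lowered.

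For gains $a_i\le1$, we determine the noisy interference regime exactly, at all powers, for the three-user channel and for the symmetric $K$-user channel. In both cases the scheme is optimal precisely when Gaussian power control does not improve it. The converses rest on a projection inequality in which all interferers share one Gaussian noise.
\end{abstract}

\section{Introduction}
A receiver that faces several interferers can gain from their alignment, and lattice codes are used for this purpose \cite{BPT,ZG}. In a \emph{noisy interference regime} this gain is absent: random Gaussian codebooks, with interference treated as noise (TIN), achieve the sum-capacity \cite{AV,SKC,MK}. The many-to-one channel, in which only Receiver $1$ suffers interference, is the basic model for studying how far that regime extends.

Cadambe and Jafar \cite[Theorem 1]{CJ} proved that TIN is optimal whenever the interference plus noise at Receiver $1$ is a degraded version of the other outputs. For the Gaussian channel
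\begin{equation}
Y_i=X_i+Z_i\quad(2\le i\le K),\qquad Y_1=X_1+\sum_{i=2}^K a_iX_i+Z_1,\label{eq:scalar}
\end{equation}
with unit noise variances and powers $P_i$, they showed that degradedness is equivalent to the condition
\begin{equation}
\sum_{i=2}^K a_i^2\le1\label{eq:old}
\end{equation}
of \cite[Theorem 4]{AV}. They asked whether the regime can be enlarged \cite[Appendix A]{CJ}.

Later work went in other directions. Farsani \cite{Far} replaced degradedness by less-noisy conditions in discrete memoryless networks. References \cite{PBC,GCB,CMB} found the sum-capacity in regimes where some interferers are decoded, and retain (\ref{eq:old}) for TIN. Optimality of TIN within a constant gap is known under broad conditions \cite{GNAJ}, and exact optimality near regular interference-free finite-alphabet channels was proved in \cite{Qu}. To our knowledge, (\ref{eq:old}) has remained the best condition for exact optimality of TIN in (\ref{eq:scalar}).

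We answer the question of \cite{CJ}. The main result is the following.\\
\emph{Gaussian codebooks and TIN achieve the sum-capacity of (\ref{eq:scalar}) for all power constraints if and only if $\sum_{i=2}^Ka_i^4\le1$.}\\
For given powers the regime is larger still. Our other results are as follows.
\begin{itemize}
\item For MIMO channels, the condition $\sum_i\Lambda_i\preceq I$ of \cite[Corollary 1]{CJ} can be relaxed to $\sum_i\Lambda_i\otimes\Lambda_i\preceq I$ (Theorem \ref{thm:mimo}).
\item If $a_i\le1$ and $P_i\ge P^\star\approx1.535$ (about $1.86$ dB) for all $i\ge2$, then TIN is optimal, whatever the number of users. The constant is best possible (Corollary \ref{cor:snr}).
\item For symmetric channels with gains at most one, we find the regime exactly. Outside it, on-off signaling achieves the sum-capacity if $P_1$ is large enough (Theorem \ref{thm:sym}).
\item For $K=3$, we find the regime exactly for all $a_2,a_3\le1$ and all powers (Theorem \ref{thm:three}).
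\end{itemize}
These results concern Gaussian channels with average power constraints. Unlike \cite{CJ}, we do not treat fixed constellations or general discrete memoryless channels.

\subsection*{Why do fourth powers appear?}
The degradedness argument cuts $Z_1$ into independent pieces, of variance $a_i^2$ for interferer $i$, and (\ref{eq:old}) says that there is enough noise to go around. We instead correlate each $Z_i$ with the whole of $Z_1$. Roughly, interferer $i$ then uses a fraction $a_i^2$ of the shared noise, but it enters the relevant Fisher information inequality only with weight $a_i^2$. The total load on the noise is therefore $\sum_i a_i^4$.

The tools behind this argument are classical. Projection of score functions goes back to Stam \cite{Stam}, and integration of Fisher information to obtain relative entropy is as in Barron \cite{Barron}. Combining score projection with orthogonal (Hoeffding) decompositions is due to Artstein, Ball, Barthe and Naor \cite{ABBN} and Madiman and Barron \cite{MB}. Hermite expansions were used to study Gaussian networks by Abbe and Zheng \cite{AZ}. Our necessary condition uses power control with water-filling, as in Costa's scheme for the Z channel \cite{Costa}.

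\section{System Model: Gaussian Many-to-One Interference Channels}
Let $\Kappa=\{1,\ldots,K\}$ and $\Kappa_1=\{2,\ldots,K\}$. Unmarked sums over $i$ run over $\Kappa_1$. The real MIMO channel is
\[
Y_i=H_{ii}X_i+Z_i\quad(i\in\Kappa_1),\qquad Y_1=H_{11}X_1+V,\qquad V=\sum_iH_{1i}X_i+Z_1,
\]
where the $Z_i$ are standard Gaussian vectors, independent over time. Transmitter $i$ maps an independent uniform message to a codeword $X_i^T$ of length $T$ with $E\sum_{\tau=1}^T|X_i(\tau)|^2\le TP_i$, where $P_i>0$. Receiver $i$ decodes this message from $Y_i^T$. The sum-capacity $C_\Sigma$ is the supremum of the sum rates, in nats, achievable with vanishing average error probability.

\subsection*{The Single-Antenna Channel}
In (\ref{eq:scalar}) we may take $a_i\ge0$, and users with $a_i=0$ can be deleted. A complex channel amounts to two uses of (\ref{eq:scalar}) with $a_i=|H_{1i}/H_{ii}|$. Put $Q_i=a_i^2P_i$ and $Q=\sum_iQ_i$. Gaussian codebooks at full power with TIN achieve
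\[
\RT=\tfrac12\ln(1+P_1+Q)+f(P_2,\ldots,P_K),\qquad f=\tfrac12\sum_i\ln(1+P_i)-\tfrac12\ln(1+Q).
\]
We call the channel \emph{noisy} if $C_\Sigma=\RT$, and \emph{weak} if all $a_i\le1$. In a weak channel $\partial f/\partial P_i\ge0$, so full power is the best constant power.

\subsubsection*{Notation}
We write $\dagger$ for the transpose, $\langle A,B\rangle=E[A^\dagger B]$, $\|A\|^2=\langle A,A\rangle$ and $\|A\|_M^2=\langle A,MA\rangle$. Define
\[
\ell(x)=-x-\ln(1-x)=\sum_{k\ge2}\frac{x^k}{k},\qquad g(P)=\ell\Big(\frac P{1+P}\Big)=\ln(1+P)-\frac P{1+P}.
\]
The ratio $\ell(x)/x^2$ is increasing. Hence $\varepsilon(P)=Pg'(P)/g(P)$, which equals $x^2/\ell(x)$ at $x=P/(1+P)$, decreases strictly from $2$ to $0$. It follows that $g(P)/P^2$ is decreasing and that, for $c>1$, the ratio $g(cP)/g(P)$ decreases strictly from $c^2$ to $1$. Let $P^\star\approx1.535$ be the unique positive root of $g(2P)=2g(P)$.

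\section{A Noisy Interference Regime Beyond Degradedness}
All our converses use the following lemma, which is proved in Appendix \ref{app:proj}.
\begin{lemma}\label{lem:proj}
{\it Let $X_i$, $i\in\Kappa_1$, be independent random vectors, and let $A_i$ be matrices with $\Lambda_i=A_iA_i^\dagger\preceq I$. With standard Gaussian vectors $Z,Z_i'$, independent of each other and of the $X_i$, put
\begin{equation}
Z_i=A_i^\dagger Z+(I-A_i^\dagger A_i)^{1/2}Z_i',\qquad Y_i=X_i+Z_i,\qquad V=\sum_iA_iX_i+Z.\label{eq:coupling}
\end{equation}
Suppose $0\preceq M_i\preceq M$ and $\sum_iM_i\otimes\Lambda_i\preceq M\otimes I$. Then every square-integrable vector function $\phi$ of $V$ with $E\phi=0$ satisfies
\[
\sum_i\big\|E[\phi|Y_i]\big\|_{M_i}^2\le\|\phi\|_M^2 .
\]}
\end{lemma}

\begin{theorem}\label{thm:mimo}
{\it Suppose $H_{1i}=A_iH_{ii}$ for $i\in\Kappa_1$, and that the matrices $\Lambda_i=A_iA_i^\dagger$ satisfy
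\begin{equation}
\sum_i\Lambda_i\otimes\Lambda_i\preceq I.\label{eq:tensor}
\end{equation}
Then Gaussian codebooks and TIN achieve the sum-capacity:
\[
C_\Sigma=\max_{C_k\succeq0,\ \mathrm{tr}\,C_k\le P_k}\ \frac12\ln\frac{\det\big(I+\sum_{k\in\Kappa}H_{1k}C_kH_{1k}^\dagger\big)}{\det\big(I+\sum_{i}H_{1i}C_iH_{1i}^\dagger\big)}+\frac12\sum_i\ln\det\big(I+H_{ii}C_iH_{ii}^\dagger\big).
\]}
\end{theorem}
The proof is in Appendix \ref{app:mimo}. The degradedness condition $\sum_i\Lambda_i\preceq I$ implies (\ref{eq:tensor}), since it gives $\Lambda_i\otimes\Lambda_i\preceq\Lambda_i\otimes I$. For single antennas we can also take the powers into account.

\begin{theorem}\label{thm:scalar}
{\it (a) A weak channel (\ref{eq:scalar}) is noisy if at least one of the following holds:
\begin{align}
\sum_ia_i^4(1+P_i)&\le1+Q,\label{eq:suff1}\\
\sum_i\frac{Q_i^2}{g(\min\{P_i,Q\})}&\le\frac{Q^2}{g(Q)}.\label{eq:suff2}
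\end{align}
(b) Every noisy channel (\ref{eq:scalar}) satisfies the power control condition
\begin{equation}
\ell\Big(\frac{\sum_it_iQ_i}{1+Q}\Big)\le\sum_i\ell\Big(\frac{t_iP_i}{1+P_i}\Big)\qquad\text{for all }t_2,\ldots,t_K\in[0,1].\label{eq:pc}
\end{equation}
In particular, it satisfies $g(Q)\le\sum_ig(P_i)$.}
\end{theorem}
Appendix \ref{app:scalar} contains the proof. Each sufficient condition yields a sharp statement, proved in Appendix \ref{app:cor}.

\begin{corollary}\label{cor:all}
{\it The channel (\ref{eq:scalar}) is noisy for all powers if and only if $\sum_ia_i^4\le1$.}
\end{corollary}

\begin{corollary}\label{cor:snr}
{\it Every weak channel with $P_i\ge P^\star$ for all $i\in\Kappa_1$ is noisy. For $K\geq3$, this fails if $P^\star$ is replaced by any smaller constant.}
\end{corollary}

\subsection{Examples}
\subsubsection*{Example 1 - Many Weak Interferers}
With all cross gains at $-20$ dB, condition (\ref{eq:old}) admits $100$ interferers. Corollary \ref{cor:all} admits $10{,}000$ at arbitrary powers, and Corollary \ref{cor:snr} admits any number at powers of at least $P^\star$.

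\subsubsection*{Example 2 - Three Users}
Figure 1 of \cite{GCB} shows the gains $(a_2,a_3)$ for which the sum-capacity was known when $P_1=P_2=P_3=2$. Inside the unit square, only the quarter disc (\ref{eq:old}) is covered. By Corollary \ref{cor:snr}, the whole square is noisy.

\subsubsection*{Example 3 - Parallel Channels}
For a multi-carrier channel with normalized gains $a_{i,k}$ on carrier $k$, the $\Lambda_i$ are diagonal. Condition (\ref{eq:tensor}) reads $\sum_ia_{i,k}^2a_{i,l}^2\le1$ for all $k,l$. By the Cauchy--Schwarz inequality, it holds exactly when $\sum_ia_{i,k}^4\le1$ on every carrier.

\section{The Exact Regime for Symmetric and Three-User Channels}
Condition (\ref{eq:pc}) says that nothing is gained when the interferers lower their powers for a small fraction of the time while Transmitter $1$ fills the gap. It involves only Gaussian codebooks. For two families of weak channels, we show that it rules out gains from all other codes as well.

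\subsection{Symmetric Channels}
\begin{theorem}\label{thm:sym}
{\it Let $m=K-1\ge2$, let $a_i=a\le1$ and $P_i=P$ for $i\in\Kappa_1$, and put $c=ma^2$. For every $P_1>0$, the channel is noisy if and only if
\begin{equation}
g(cP)\le m\,g(P).\label{eq:sym}
\end{equation}
If $ma^4\le1$, this holds for all $P$. Otherwise it holds exactly for $P\ge P_0$, where $P_0$ is the unique positive root of $g(cP)=mg(P)$. In that case, for $P<P_0$ and $P_1\ge c(P_0-P)$,
\begin{equation}
C_\Sigma=\frac12\ln(1+P_1+cP)+\frac P{2P_0}\ln\frac{(1+P_0)^m}{1+cP_0}.\label{eq:burst}
\end{equation}}
\end{theorem}
The proof is in Appendix \ref{app:cor}. To achieve (\ref{eq:burst}), the interferers transmit simultaneously at power $P_0$ for a fraction $P/P_0$ of the time.

\subsection{Three-User Channels}
\begin{theorem}\label{thm:three}
{\it Let $K=3$ and $a_2,a_3\le1$. For all $P_1,P_2,P_3>0$, the channel is noisy if and only if (\ref{eq:pc}) holds.}
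\end{theorem}
The proof occupies Appendices \ref{app:three} and \ref{app:boundary}. It deforms the channel so that the gap in the converse cannot shrink while (\ref{eq:pc}) is preserved. In Theorems \ref{thm:sym} and \ref{thm:three} alike, the regime does not depend on $P_1$.

\subsection{An open question: Is the power control condition always sufficient?}
We conjecture that every weak channel satisfying (\ref{eq:pc}) is noisy. We have not proved this for asymmetric channels with $K\ge4$, where Theorem \ref{thm:scalar} leaves a gap between its two parts. The deformation in Appendix \ref{app:three} must give weight one to each interferer that stays on in the best power perturbation. Lemma \ref{lem:proj} permits this only if the squared gains of those interferers sum to at most one. We also leave open the regime at fixed powers when some $a_i>1$.

\section{Conclusion}
Degradedness is not what limits the noisy interference regime of the Gaussian many-to-one channel. Uniformly over the powers, the regime is the unit ball of the $4$-norm of the cross gains. Above $P^\star$, it contains every weak channel. For weak symmetric and three-user channels, its boundary is set by Gaussian power control, and structured codes cannot improve the sum rate anywhere inside that boundary.

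\appendices
\section{Proof of Lemma \ref{lem:proj}}\label{app:proj}
Put $\phi_0=E[\phi|Z]$ and $\phi_i=E[\phi|X_i,Z]-\phi_0$. The $X_i$ are independent given $Z$, and $E[\phi_i|Z]=0$. Therefore $\phi_0$, the $\phi_i$ and the remainder $\phi-\phi_0-\sum_i\phi_i$ are pairwise uncorrelated, and
\begin{equation}
\|\phi_0\|_M^2+\sum_i\|\phi_i\|_M^2\le\|\phi\|_M^2.\label{eq:bessel}
\end{equation}
Since $Z_i'$ is independent of the inputs and of $Z$, we have $E[\phi|X_i,Z_i]=E[\phi_0|Z_i]+E[\phi_i|X_i,Z_i]$. The two terms are uncorrelated because $E[\phi_i|Z_i]=0$. Jensen's inequality and $M_i\preceq M$ give
\begin{equation}
\|E[\phi|Y_i]\|_{M_i}^2\le\|E[\phi|X_i,Z_i]\|_{M_i}^2\le\|E[\phi_0|Z_i]\|_{M_i}^2+\|\phi_i\|_M^2.\label{eq:jensen}
\end{equation}
Expand $\phi_0$ in the Hermite tensors $\mathrm{He}_k(Z)$. There is no constant term. Let $F_k$ be the coefficient tensors, with one output index and $k$ symmetric noise indices, normalized so that
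\[
\|\phi_0\|_M^2=\sum_{k\ge1}F_k^\dagger(M\otimes I^{\otimes k})F_k.
\]
The identity $E[e^{t^\dagger Z-|t|^2/2}|Z_i]=e^{t^\dagger A_iZ_i-|A_i^\dagger t|^2/2}$ gives $E[\mathrm{He}_k(Z)|Z_i]=A_i^{\otimes k}\mathrm{He}_k(Z_i)$. Using $\Lambda_i\preceq I$, we obtain
\[
\sum_i\|E[\phi_0|Z_i]\|_{M_i}^2=\sum_{k\ge1}\sum_iF_k^\dagger(M_i\otimes\Lambda_i^{\otimes k})F_k
\le\sum_{k\ge1}F_k^\dagger\Big(\sum_iM_i\otimes\Lambda_i\otimes I^{\otimes(k-1)}\Big)F_k\le\|\phi_0\|_M^2.
\]
Summing (\ref{eq:jensen}) over $i$ and applying (\ref{eq:bessel}) finishes the proof.

\section{Proof of Theorem \ref{thm:mimo}}\label{app:mimo}
Work in the setting (\ref{eq:coupling}). Assume that each $X_i$ has mean zero and is the sum of a finitely supported vector and an independent, possibly degenerate, Gaussian vector. All densities are then finite Gaussian mixtures, which justifies differentiating under integrals here and below.

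For arbitrary matrices $\Gamma_i\succeq0$, put $\Sigma_i=I+\Gamma_i$ and $\Sigma=I+\sum_iA_i\Gamma_iA_i^\dagger$, and define the relative entropies
\[
D_i=D\big(Y_i\,\|\,\mathcal N(0,\Sigma_i)\big),\qquad D_0=D\big(V\,\|\,\mathcal N(0,\Sigma)\big).
\]
\begin{lemma}\label{lem:ent}
{\it If $\Lambda_i\preceq I$ and $\sum_i(A_i\Sigma_iA_i^\dagger)\otimes\Lambda_i\preceq\Sigma\otimes I$, then $D_0\le\sum_iD_i$.}
\end{lemma}
\begin{IEEEproof}
The scores (gradients of the log-densities) of $Y_i$ and $V$ are $\rho_i=-E[Z_i|Y_i]$ and $\rho=-E[Z|V]$. Put
\[
r_i=\rho_i+\Sigma_i^{-1}Y_i,\qquad r=\rho+\Sigma^{-1}V,\qquad\psi_i=E[r|Y_i].
\]
Note that $Er=0$. The vector $Z-A_iZ_i$ is independent of $Z_i$, so $V-A_iY_i$ is independent of $(X_i,Z_i)$. Hence $E[\rho_i|V]=-E[Z_i|V]=A_i^\dagger\rho$, and
\begin{equation}
A_i\Sigma_iE[r_i|V]=A_i\Gamma_iA_i^\dagger\rho+E[A_iX_i|V].\label{eq:id}
\end{equation}
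Since $\sum_iE[A_iX_i|V]=V+\rho$, the right sides of (\ref{eq:id}) sum to $\Sigma r$. With $M_i=A_i\Sigma_iA_i^\dagger\preceq\Sigma$, it follows that
\begin{equation}
\|r\|_\Sigma^2=\sum_i\langle\psi_i,A_i\Sigma_ir_i\rangle\le\Big(\sum_i\|\psi_i\|_{M_i}^2\Big)^{1/2}\Big(\sum_i\|r_i\|_{\Sigma_i}^2\Big)^{1/2}.\label{eq:cs}
\end{equation}
Lemma \ref{lem:proj} with $M=\Sigma$ now gives $\|r\|_\Sigma^2\le\sum_i\|r_i\|_{\Sigma_i}^2$.

Apply this to the inputs $e^{-t}X_i+\sqrt{1-e^{-2t}}\tilde X_i$, with independent $\tilde X_i\sim\mathcal N(0,\Gamma_i)$. The laws of $Y_i$ and $V$ then follow the Ornstein--Uhlenbeck flows towards $\mathcal N(0,\Sigma_i)$ and $\mathcal N(0,\Sigma)$. The integral form of de Bruijn's identity (see \cite{Barron}) states that $D_i=\int_0^\infty\|r_i(t)\|_{\Sigma_i}^2dt$ and $D_0=\int_0^\infty\|r(t)\|_\Sigma^2dt$. Integrating proves the lemma.
\end{IEEEproof}

Only the converse of Theorem \ref{thm:mimo} needs proof. Centering the codebooks changes no entropy and increases no power, so assume they have mean zero. Fano's inequality gives, with $\epsilon_T\to0$,
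\begin{equation}
T\Big(\sum_{k\in\Kappa}R_k-\epsilon_T\Big)\le h(Y_1^T)-h(V^T)+\sum_i\big[h(Y_i^T)-h(Z_i^T)\big].\label{eq:fano}
\end{equation}
Each entropy depends on one marginal law only, so we may couple the noises as in (\ref{eq:coupling}).

Let $C_k$ be the time-averaged covariance of $X_k^T$, and put $\Gamma_i=H_{ii}C_iH_{ii}^\dagger$. Condition (\ref{eq:tensor}) forces $\Lambda_i\preceq I$, and so
\[
\sum_i(A_i\Sigma_iA_i^\dagger)\otimes\Lambda_i\preceq\sum_i\Lambda_i\otimes\Lambda_i+\sum_iA_i\Gamma_iA_i^\dagger\otimes I\preceq\Sigma\otimes I.
\]
This inequality persists when $A_i$ and $\Gamma_i$ are replaced by $I_T\otimes A_i$ and $I_T\otimes\Gamma_i$. Thus Lemma \ref{lem:ent} applies to the blocks $(I_T\otimes H_{ii})X_i^T$. By the choice of $\Gamma_i$,
\[
h(Y_i^T)=\tfrac T2\ln\det(2\pi e\Sigma_i)-D_i,\qquad h(V^T)=\tfrac T2\ln\det(2\pi e\Sigma)-D_0.
\]
Also $h(Y_1^T)\le\frac T2\ln\det\big(2\pi e(\Sigma+H_{11}C_1H_{11}^\dagger)\big)$. Substituting in (\ref{eq:fano}) and using $D_0\le\sum_iD_i$ gives the claimed bound.

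\section{Proof of Theorem \ref{thm:scalar}}\label{app:scalar}
\subsubsection*{Reduction}
Take $A_i=a_iI$ and $\Gamma_i=P_iI$ in dimension $T$, and put $\Psi=D_0-\sum_iD_i$. For independent zero-mean inputs with actual average powers $\hat P_i$, the definitions of $D_0$ and $D_i$ give
\begin{equation}
\sum_i\big[h(Y_i^T)-h(Z_i^T)\big]-\big[h(V^T)-h(Z_1^T)\big]=T\Big[f+\sum_i\frac{\partial f}{\partial P_i}(\hat P_i-P_i)\Big]+\Psi.\label{eq:tangent}
\end{equation}
Moreover, $h(Y_1^T)-h(Z_1^T)\le\frac T2\ln(1+P_1+Q)$ for every code. By (\ref{eq:fano}), a weak channel is therefore noisy if
\begin{equation}
\Psi\le0\quad\text{for all $T$ and all independent, zero-mean, finitely supported inputs}.\label{eq:goal}
\end{equation}
No power constraint is imposed in (\ref{eq:goal}). Lemma \ref{lem:ent} shows that (\ref{eq:suff1}) implies (\ref{eq:goal}).

\subsubsection*{Varying the parameters}
Write $X_i^T=\sqrt{P_i}\,\xi_i$ and keep the vectors $\xi_i$ fixed. For positive parameters $Q_i,N_i,N$, consider
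\[
U_i=\sqrt{Q_i}\,\xi_i,\qquad Y_i=U_i+\sqrt{N_i}Z_i,\qquad V=\sum_iU_i+\sqrt NZ,\qquad S_i=N_i+Q_i,\qquad S=N+Q.
\]
Up to scaling of the outputs, this is the channel with $a_i^2=N_i/N$ and $P_i=Q_i/N_i$. The given channel has $N=1$. Define $D_i,D_0,r_i,r,\psi_i$ as before, relative to $\mathcal N(0,S_iI)$ and $\mathcal N(0,SI)$. The relative entropies are unaffected by the scaling.

Suppose all $N_i\le N$. Then Lemma \ref{lem:proj} gives
\begin{equation}
\sum_i\omega_i\|\psi_i\|^2\le\|r\|^2\qquad\text{whenever}\quad0\le\omega_i\le1,\quad\sum_i\omega_iN_i\le N.\label{eq:P}
\end{equation}
Identity (\ref{eq:id}) becomes $S_iE[r_i|V]=Q_i\rho+E[U_i|V]$, and so
\begin{equation}
S_i\langle r_i,\psi_i\rangle=\langle Q_i\rho+U_i,r\rangle,\qquad S\|r\|^2=\sum_iS_i\langle r_i,\psi_i\rangle.\label{eq:I}
\end{equation}
We have $D_0=-h(V)+\frac T2\ln(2\pi S)+\|V\|^2/(2S)$, together with
\[
\frac{\partial h(V)}{\partial N}=\tfrac12\|\rho\|^2,\qquad Q_i\frac{\partial h(V)}{\partial Q_i}=-\tfrac12\langle\rho,U_i\rangle,\qquad\langle\rho,V\rangle=-T,\qquad\langle U_i,V\rangle=\|U_i\|^2.
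\]
Now take $S$ and the $Q_i$ as independent variables. These facts give $2\,\partial D_0/\partial S=-\|r\|^2$ and $2Q_i\,\partial D_0/\partial Q_i=\langle Q_i\rho+U_i,r\rangle$. The same computation with one summand applies to $D_i$. Hence
\begin{equation}
2\,dD_0=\sum_iS_i\langle r_i,\psi_i\rangle\,d\ln Q_i-\|r\|^2dS,\qquad 2\,dD_i=\|r_i\|^2\,(S_i\,d\ln Q_i-dS_i).\label{eq:D}
\end{equation}

\subsubsection*{Condition (\ref{eq:suff2}) implies (\ref{eq:goal})}
By (\ref{eq:D}), raising $N_i$ at fixed $Q_i$ does not decrease $\Psi$. We may therefore replace $P_i$ by $\min\{P_i,Q\}$. This is at least $Q_i$, so the channel stays weak. Assume then that $P_i\le Q$.

Keep the $Q_i$ fixed. For $u\in(0,1]$, choose $N$ and $N_i$ so that $s=Q/N$ and $s_i=Q_i/N_i$ satisfy
\[
g(s)=u\,g(Q),\qquad g(s_i)=u\,g(P_i).
\]
Then $s_i\le s$ and $d\ln s/d\ln u=1/\varepsilon(s)\ge1/\varepsilon(s_i)=d\ln s_i/d\ln u$. So the ratio $N_i/N=Q_is/(Qs_i)$ is nondecreasing in $u$, and $N_i\le N$ along the whole path. Put
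\[
\pi_i=\frac{Q_i^2\,g(Q)}{Q^2g(P_i)}=\frac{Q_i^2\,g(s)}{Q^2g(s_i)},\qquad\omega_i=\frac{\pi_iN}{N_i}.
\]
Condition (\ref{eq:suff2}) says that $\sum_i\omega_iN_i\le N$. Since $g(s)/s^2$ is decreasing, $\pi_i\le(N_i/N)^2$, so $\omega_i\le1$. By (\ref{eq:P}), (\ref{eq:I}) and the Cauchy--Schwarz inequality, $S^2\|r\|^2\le\sum_iS_i^2\|r_i\|^2/\omega_i$. Using (\ref{eq:D}) and $dg(s)=-(Q/S)^2\,dN/N$, we get
\[
2\frac{dD_0}{du}=\frac{g(Q)}{Q^2}NS^2\|r\|^2\le\sum_i\frac{g(P_i)}{Q_i^2}N_iS_i^2\|r_i\|^2=2\sum_i\frac{dD_i}{du}.
\]
As $u\to0$, the noise variances tend to infinity and all the relative entropies tend to zero. Hence $\Psi\le0$ at $u=1$. This proves part (a).

\subsubsection*{Proof of part (b)}
Let $\Delta=\sum_it_iQ_i$. For a fraction $\epsilon$ of the time, use powers $(1-t_i)P_i$ for $i\in\Kappa_1$ and $P_1+\Delta$ for user $1$. For the rest of the time, use $P_i+\epsilon t_iP_i/(1-\epsilon)$ and $P_1-\epsilon\Delta/(1-\epsilon)$. This is feasible for small $\epsilon$, and it keeps the received power at Receiver $1$ constant. Gaussian codebooks with TIN then achieve
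\[
\RT+\frac\epsilon2\Big[\ell\Big(\frac\Delta{1+Q}\Big)-\sum_i\ell\Big(\frac{t_iP_i}{1+P_i}\Big)\Big]+O(\epsilon^2).
\]
In a noisy channel, the bracket cannot be positive.

\section{Proofs of Corollaries \ref{cor:all} and \ref{cor:snr} and of Theorem \ref{thm:sym}}\label{app:cor}
\subsubsection*{Corollary \ref{cor:all}}
Let $\sigma=\sum_ia_i^4$. If $\sigma\le1$, the channel is weak and (\ref{eq:suff1}) holds. If $\sigma>1$, take $P_i=\epsilon a_i^2$. As $\epsilon\to0$, we have $g(Q)\sim\epsilon^2\sigma^2/2$ and $\sum_ig(P_i)\sim\epsilon^2\sigma/2$, so (\ref{eq:pc}) fails.

\subsubsection*{Corollary \ref{cor:snr}}
For sharpness, take $a_2=a_3=1$, $P_2=P_3<P^\star$ and all other gains zero. Then $g(Q)>g(P_2)+g(P_3)$, and Theorem \ref{thm:scalar}(b) applies.

For sufficiency we check (\ref{eq:suff2}). It is immediate if $Q\le P^\star$. Otherwise $\min\{P_i,Q\}\ge\max\{Q_i,P^\star\}$. It is then enough to prove that
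\[
\chi(q)+\chi(s)\le\chi(q+s)\quad\text{for }q\ge s\ge0,\qquad\text{where }\chi(x)=\frac{x^2}{g(\max\{x,P^\star\})}.
\]
This is clear if $q+s\le P^\star$.

Next let $q+s\ge2P^\star$. The function $x/g(x)$ first decreases and then increases, and it takes equal values at $P^\star$ and $2P^\star$. Hence $\chi(x)/x\le\chi(q+s)/(q+s)$ for $0<x\le q+s$, and the claim follows.

Finally let $P^\star<q+s<2P^\star$. We may assume $q\ge P^\star$, since otherwise passing to the pair $(P^\star,q+s-P^\star)$ increases the left side. For $x>P^\star$ we have $\varepsilon(x)\le\varepsilon(1)<3/2$. Direct differentiation, with $\varepsilon=\varepsilon(x)$, gives
\[
g(x)\chi''(x)=2-4\varepsilon+2\varepsilon^2-\varepsilon\,\frac{1-x}{1+x}\le2-3\varepsilon+2\varepsilon^2\le2.
\]
Thus $s\mapsto\chi(q+s)-\chi(q)-s^2/g(P^\star)$ is concave on $[0,2P^\star-q]$. It vanishes at the left endpoint and, by the previous case, is nonnegative at the right one. So it is nonnegative throughout.

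\subsubsection*{Theorem \ref{thm:sym}}
Necessity of (\ref{eq:sym}) is Theorem \ref{thm:scalar}(b). If $c\le1$, both (\ref{eq:suff1}) and (\ref{eq:sym}) hold. If $c>1$, conditions (\ref{eq:suff2}) and (\ref{eq:sym}) coincide. The description by $P_0$ follows because $g(cP)/g(P)$ decreases strictly from $c^2$ to $1$.

Now let $P<P_0$. Apply (\ref{eq:tangent}) with all reference powers equal to $P_0$, where (\ref{eq:goal}) holds. At that point,
\[
f-\sum_iP_0\frac{\partial f}{\partial P_i}=\tfrac12\big[mg(P_0)-g(cP_0)\big]=0.
\]
Since $\hat P_i\le P$, the left side of (\ref{eq:tangent}) is at most $T(P/P_0)f(P_0,\ldots,P_0)$. Together with (\ref{eq:fano}), this bounds $C_\Sigma$ by (\ref{eq:burst}).

For achievability, let all interferers use power $P_0$ for a common fraction $P/P_0$ of the time and be silent otherwise. User $1$ uses power $P_1+cP-cP_0$ in the first period and $P_1+cP$ in the second.

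\section{Proof of Theorem \ref{thm:three}}\label{app:three}
By Appendix \ref{app:scalar}, it suffices to show that (\ref{eq:pc}) implies (\ref{eq:goal}). Fix $\xi_2,\xi_3$ and $\bar P>0$. Let $\mathcal S$ be the compact set of $(a_2,a_3,P_2,P_3)\in[0,1]^2\times[0,\bar P]^2$ satisfying (\ref{eq:pc}). The function $\Psi$ is continuous on $\mathcal S$.

Suppose that its maximum is positive. Among the maximizers choose one with least $P_2+P_3$, and call it the \emph{base point}. Lemma \ref{lem:ent} gives $\Psi\le0$ if $a_2^2+a_3^2\le1$, and also if some $P_i=0$, after deleting that user. So at the base point $Q_2,Q_3>0$ and $N_2+N_3>N$.

We will construct a short path in $\mathcal S$ from the base point along which $\Psi$ does not decrease and $P_2+P_3$ strictly decreases. This is a contradiction. Throughout, $\{i,j\}=\{2,3\}$.

\subsubsection*{Step 1 - A family of flows}
Given $k_i>0$ and weights $\omega_i$ as in (\ref{eq:P}), move the parameters according to
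\begin{equation}
\dot S=-1,\qquad\dot Q_i=-2\omega_ik_i\frac{Q_i}{S_i},\qquad\dot S_i=\omega_i(k_i^2-2k_i).\label{eq:flow}
\end{equation}
As long as $N_2,N_3\le N$, equations (\ref{eq:D}) and (\ref{eq:P}) give
\[
2\dot\Psi=\|r\|^2-\sum_i\omega_i\big(2k_i\langle r_i,\psi_i\rangle-k_i^2\|r_i\|^2\big)\ge\sum_i\omega_i\|\psi_i-k_ir_i\|^2\ge0.
\]
The logarithmic derivative of $Q_i/S_i=P_i/(1+P_i)$ is $-\omega_ik_i^2/S_i$. So both $P_i$ strictly decrease if both weights are positive. Finally, $N-N_j=S-S_j-Q_i$ has derivative
\begin{equation}
E_j=2\omega_ik_i\frac{Q_i}{S_i}-(1-\omega_j)-\omega_j(k_j-1)^2.\label{eq:E}
\end{equation}
It remains to choose $k_i$ and $\omega_i$ so that (\ref{eq:pc}) is preserved and $E_j>0$ whenever $N_j=N$ at the base point.

\subsubsection*{Step 2 - A one-parameter form of (\ref{eq:pc})}
For $b\in[0,1)$ we have $\ell(b)=\max_{v\ge0}[vb-v+\ln(1+v)]$. Hence (\ref{eq:pc}) holds if and only if $F(\theta)\le0$ for all $\theta\ge0$, where
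\[
F(\theta)=\sum_i\max_{0\le t_i\le1}\Big[\theta t_iQ_i-\ell\Big(\frac{t_iQ_i}{S_i}\Big)\Big]-\theta S+\ln(1+\theta S).
\]
The maximizing values $\Delta_i=t_iQ_i$ are unique, and
\[
\Delta_i=\min\Big\{Q_i,\frac{\theta S_i^2}{1+\theta S_i}\Big\},\qquad F'(\theta)=\Delta_2+\Delta_3-\frac{\theta S^2}{1+\theta S}.
\]
Thus $\Delta_i=Q_i$ exactly when $\theta\ge\tau_i=Q_i/(S_iN_i)$. Let $\tau=\min\{\tau_2,\tau_3\}$.

Near the base point we have $S_i<S$. On $(0,\tau]$, the sign of $F'$ is that of
\[
\sum_iS_i^2\,\frac{1+\theta S}{1+\theta S_i}-S^2,
\]
which is strictly increasing in $\theta$. On $[\tau,\infty)$ at most one $\Delta_i$ varies, so $F'$ decreases strictly, with limit $-N$. Since $F(0)=0$, we obtain three facts.
\begin{enumerate}
\item Near the base point, (\ref{eq:pc}) is equivalent to $G\le0$, where $G=\max_{\theta\ge\tau}F(\theta)$ is continuous in the parameters.
\item Condition (\ref{eq:pc}) implies $S_2^2+S_3^2<S^2$. Otherwise $F'>0$ on $(0,\tau]$.
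\item If $G=0$, then $F'(\tau)>0$, since otherwise $G=F(\tau)<0$. So $G$ is attained at the unique zero $\theta>\tau$ of $F'$. This remains true nearby, and $\theta$ is continuous in the parameters.
\end{enumerate}

\subsubsection*{Step 3 - The case $G=0$}
Let $\theta$ be the zero in fact 3. Put $k_i=\max\{1,\theta/\tau_i\}$, $\Delta=\Delta_2+\Delta_3$, and
\[
x_i=\frac{\Delta_i}{S_i},\qquad y_i=S_i-\Delta_i,\qquad b=\frac\Delta S,\qquad y=S-\Delta.
\]
The formula for $\Delta_i$ and the equation $F'(\theta)=0$ give
\begin{equation}
k_ix_i=\theta y_i,\qquad b=\theta y,\qquad G=\ell(b)-\ell(x_2)-\ell(x_3).\label{eq:tie}
\end{equation}
At least one user has $k_j>1$, and every user with $N_j=N$ does. Indeed, if $N_j=N$ and $k_i>1$, then $y=y_j$, so $x_j=1-y/S_j<b=\theta y_j$.

Label the users so that, at the base point, $k_j>1$ and $N_j=N$ if either user has this property. Near the base point, choose the weights as follows:
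\begin{align}
&\omega_i=1,\quad\omega_j=\frac{N-N_i}{N_j},&&\text{if $N_i<N$ at the base point},\label{eq:w1}\\
&\omega_l=\frac{NQ_l^2}{N_l(Q_2^2+Q_3^2)}\quad(l=2,3),&&\text{if $N_2=N_3=N$ at the base point}.\label{eq:w2}
\end{align}
In both cases the weights lie in $(0,1]$ and $\sum_l\omega_lN_l=N$. Moreover, $\omega_l=1$ whenever $\Delta_l<Q_l$. Consequently $\sum_l\omega_ly_l=y$.

The right side of (\ref{eq:flow}) is continuous, so a local solution exists by Peano's theorem. The maximizer $(\theta,t_2,t_3)$ defining $G$ is unique. By the envelope theorem, $\dot G$ may therefore be computed with the maximizer frozen. Using (\ref{eq:tie}),
\[
\dot G=-2\theta\sum_l\omega_lk_lx_l+\sum_l\omega_l\frac{k_l^2x_l^2}{y_l}+\theta b=\theta^2\Big(y-\sum_l\omega_ly_l\Big)=0.
\]
Hence (\ref{eq:pc}) is preserved.

We now check the boundary $N_j=N$, normalizing $N=1$ at the base point. In case (\ref{eq:w1}), the inequality $E_j>0$ is Lemma \ref{lem:boundary} below. In case (\ref{eq:w2}), we have $\theta=Q/S$, $k_iQ_i/S_i=Q/S$ and $k_j-1=Q_i/(SQ_j)$. So, for either labeling,
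\begin{equation}
E_j=\omega_i\Big(\frac{2Q}S-1-\frac1{S^2}\Big)=\omega_i\,\frac{Q^2-2}{S^2}.\label{eq:corner}
\end{equation}
Fact 2 here reads $2Q_2Q_3>1$, which gives $Q^2>2$ and $E_j>0$. The flow is thus the required path.

\subsubsection*{Step 4 - The case $G<0$}
Now (\ref{eq:pc}) holds in a neighborhood of the base point. If some $N_i<N$, raise $N_i$ slightly at fixed $Q_i$. By (\ref{eq:D}), this is a path of the required kind. If $N_2=N_3=N$, use (\ref{eq:flow}) with the weights (\ref{eq:w2}) and $k_l=QS_l/(SQ_l)$. Formula (\ref{eq:corner}) again shows that the path stays in $\mathcal S$.

In every case we have a contradiction, so $\Psi\le0$ on $\mathcal S$.

\section{The Boundary Inequality}\label{app:boundary}
\begin{lemma}\label{lem:boundary}
{\it In Step 3 of Appendix \ref{app:three}, suppose $N=N_j=1$ and $N_i=n<1$. Then
\[
E_j=2k_i\frac{Q_i}{S_i}-n-(1-n)(k_j-1)^2>0.
\]}
\end{lemma}
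\begin{IEEEproof}
Write $u=x_j$ and $x=x_i$. Here $\Delta_j=Q_j$, $y_j=1$, $y=1+Q_i-\Delta_i\ge1$ and $y-y_i=1-n$. By (\ref{eq:tie}),
\[
\theta=\frac by=k_ju,\qquad\ell(b)=\ell(u)+\ell(x).
\]
Define
\[
\alpha=\frac ub,\qquad\beta=\frac xb,\qquad\eta=\frac{y_i}y,\qquad\delta=1-\frac1{k_j},\qquad w=\frac{bQ_i}{\Delta_i}\ge b.
\]
Then $\alpha,\beta,\eta,\delta\in(0,1)$, $\eta\ge n$ and $\eta=k_i\beta\ge\beta$. Since $\ell(t)/t^2$ is increasing, $\alpha^2+\beta^2\ge1$. Next, $k_iQ_i/S_i=\eta w$ and
\[
(1-n)(k_j-1)^2=y(1-\eta)\frac{\delta^2}{\alpha^2y^2}\le\frac{\delta^2}{1+\beta}.
\]
Thus $E_j\ge\eta(2w-1)-\delta^2/(1+\beta)$, and it suffices to prove
\begin{equation}
\beta(1+\beta)(2w-1)>\delta^2.\label{eq:target}
\end{equation}

\emph{A bound on $\delta$.} We first show that
\begin{equation}
\delta\le\frac x{2-x}.\label{eq:delta}
\end{equation}
Let $p(t)=t^2/(1-t)$. By (\ref{eq:tie}), $\theta\Delta=p(b)$ and $\theta\Delta_l=k_lp(x_l)$ for $l=2,3$. Since $k_i\ge1$,
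\[
(k_j-1)p(u)\le p(b)-p(u)-p(x).
\]
Put $X=x/(1-x)=\Delta_i/y_i$. For $A\in[0,Q_j]$, define $B(A)$ by $g(B(A))=g(A)+g(X)$. Then $B(0)=X$ and $B(Q_j)=b/(1-b)=\Delta/y\le Q_j+X$.

The function $g(A+X)-g(A)-g(X)$ is therefore nonnegative at both ends of $[0,Q_j]$. Its derivative has the sign of $1-A(A+X)$, so it is nonnegative throughout. That is, $B(A)\le A+X$. The derivative of $p(A/(1+A))=A^2/(1+A)$ is $(2+A)g'(A)$. Hence
\[
p(b)-p(u)-p(x)=\int_0^{Q_j}\big(B(A)-A\big)g'(A)\,dA\le X\ell(u)\le\tfrac12Xp(u).
\]
So $k_j\le1+X/2$, which is (\ref{eq:delta}).

\emph{Case 1: $b\ge4/7$.} By (\ref{eq:delta}),
\[
\delta^2\le\frac{\beta^2b^2}{(2-b)^2}\le\beta(1+\beta)\frac{b^2}{2(2-b)^2}.
\]
The convex function $b^2/(2(2-b)^2)$ is smaller than $2b-1$ at $b=4/7$ and at $b=1$, and hence in between. Since $w\ge b$, (\ref{eq:target}) follows.

\emph{Case 2: $b<4/7$.} Put $z=(b-u)/(1-u)$. Since $S=S_j+Q_i$, we have $1-z=yS_j/S=y-(1-b)Q_i$. Hence $z=\Delta_i-bQ_i=(1-w)\Delta_i$.

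Also $z\ge(\theta-u)(1+u)=\theta\delta(1+u)$ and $u=\theta(1-\delta)$. With $L=2-\delta+u\delta$, this gives $2u+z\ge\theta L$. Therefore
\[
\ell(x)=\ell(b)-\ell(u)=uz+\ell(z)\ge\tfrac12z(2u+z)\ge\tfrac12(1-w)\theta\Delta_iL\ge\tfrac12(1-w)p(x)L.
\]
On the other hand, $(k+1)(k+2)\le3\cdot2^k$ for all $k\ge1$. By (\ref{eq:delta}),
\[
\frac{4\ell(x)}{p(x)}=2-\sum_{k\ge1}\frac{4x^k}{(k+1)(k+2)}\le2-\frac43\cdot\frac x{2-x}\le2-\frac43\delta.
\]
The last two displays give $2w-1\ge\delta(\frac13+u)/L$. So (\ref{eq:target}) follows from
\begin{equation}
\beta(1+\beta)\big(\tfrac13+u\big)>\delta(2-\delta)+u\delta^2.\label{eq:last}
\end{equation}
By (\ref{eq:delta}), we have $\delta\le\beta$ and
\[
\delta(2-\delta)\le\frac{x(4-3x)}{(2-x)^2}\le\frac98x,
\]
where the last step is equivalent to $(2-3x)^2\ge0$. Cancel $u\delta^2$ against $u\beta^2$ in (\ref{eq:last}) and divide by $x=\beta b$. It remains to show that $\frac{1+\beta}{3b}+\alpha>\frac98$. Since $\alpha\ge1-\beta$ and $b<4/7$, the left side is at least $\frac7{12}(1+\beta)+1-\beta\ge\frac76>\frac98$.
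\end{IEEEproof}

\end{document}
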